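\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\EE{{\mathbb{E}}}
\newcommand\bc{{\mathbf{c}}}
\newcommand\bx{{\mathbf{x}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\cX{{\mathcal{X}}}
\newcommand\cA{{\mathcal{A}}}
\newcommand\cJ{{\mathcal{J}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global solutions with arbitrary local shape]{Global solutions of the rod equation with arbitrary local shape}
\author{Claude}
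\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every value $\gamma<1$ of the material parameter, the hyper-elastic rod equation on the line has global smooth solutions of arbitrary local shape. Any smooth function can be approximated on any bounded interval by the datum of a global solution, and finitely many derivatives at finitely many points can be matched exactly. Thus Brandolese's local-in-space blowup criterion, which holds for $1\le\gamma\le4$, has no analogue below the Camassa--Holm value $\gamma=1$. Our solutions are pure multi-solitons, so the theorem also says that the multi-solitons of these non-integrable equations are locally dense among all smooth functions. The proof rests on the fact that a train of fast solitary waves acts as a linear dispersive medium on whatever it overtakes.
\end{abstract}

\maketitle

\section{Introduction}

The initial datum of an evolution equation decides whether the solution stays smooth for all time. One can ask how much of the datum must be known in order to predict a singularity. For the inviscid Burgers equation, the slope at one point may be enough. For a nonlocal equation one would expect the whole datum to matter. Brandolese \cite{Bra} discovered that the Camassa--Holm equation, although nonlocal, behaves in this respect like the Burgers equation. He proved the same for Dai's model of waves in hyper-elastic rods,
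\begin{equation}\label{rod-pde}
u_t-u_{xxt}+3uu_x=\gamma(2u_xu_{xx}+uu_{xxx}),\qquad x\in\R,\ t>0,
\end{equation}
in the range $1\le\gamma\le4$. The Camassa--Holm equation is the case $\gamma=1$. His theorem gives a constant $\beta_\gamma$ such that the solution breaks as soon as
\begin{equation}\label{BRE}
u_0'(x_0)<-\beta_\gamma|u_0(x_0)|
\end{equation}
at one point, whatever $u_0$ does elsewhere. Such a criterion is called \emph{local-in-space}.

The range $\gamma<1$ contains most of the values reported for actual materials, which lie roughly between $-29.5$ and $3.4$, see \cite{DaiHuo}. Two questions about this range were left open in \cite{Bra}. Is there a criterion like \eqref{BRE}, possibly with a larger constant? And, for $\gamma\ne0$, are there nontrivial global strong solutions besides the solitary waves?

The purpose of this paper is to answer both. We show that for $\gamma<1$ there are so many global solutions that
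\begin{center}
\emph{their initial data are dense in $C^k(I)$, for all $k$ and all compact intervals $I$.}
\end{center}
So no criterion like \eqref{BRE} can hold. Neither can a criterion that uses finitely many derivatives at finitely many points, or one that looks at the datum on a bounded interval and is stable under small perturbations. In physical terms, a wave front may be as steep as one likes, and its breaking can still be prevented forever by a suitable choice of the waves far from it.

In Section~\ref{sec:main} we state the theorem and compare it with earlier work. The proof occupies Sections~\ref{sec:multi}--\ref{sec:focus}. Section~\ref{sec:rem} contains some final remarks.

\section{The main result}\label{sec:main}

\subsection{The rod equation and its solitary waves}

Equation \eqref{rod-pde} was derived in \cite{Dai}. The unknown is the radial stretch of the rod, and $\gamma$ depends on the material. With $p(x)=\frac12e^{-|x|}$, the equation reads
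\begin{equation}\label{rod}
u_t+\gamma uu_x+p'*\Bigl(\frac{3-\gamma}{2}u^2+\frac\gamma2u_x^2\Bigr)=0.
\end{equation}
We will use the following facts from \cite{ConStra, Yin, Zhou}. A datum $u_0\in H^s(\R)$, $s>3/2$, gives rise to a unique maximal solution in $C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1})$. On compact subintervals of $[0,T^*)$ it depends continuously on $u_0$. If $T^*<\infty$, then $\gamma u_x$ is unbounded from below, so $T^*$ does not depend on $s$. The solution is called \emph{global} if $T^*=\infty$. The equation is invariant under
\begin{equation}\label{scaling}
u(t,x)\longmapsto\lambda u(\lambda t,x),\qquad\lambda\ne0.
\end{equation}
Taking $\lambda=-1$, we see that these facts also hold backward in time.

For $\gamma<1$, let $\phi$ be the even, positive solution of
\begin{equation}\label{profile}
(1-\gamma\phi)(\phi')^2=\phi^2(1-\phi),\qquad\phi(0)=1,
\end{equation}
that decreases to $0$ on $\R^+$. It is smooth, $\phi'$ vanishes only at the origin, and $|\phi^{(m)}(x)|\le C_me^{-|x|}$ for all $m$. For every $c\ne0$ the solitary wave $c\phi(x-ct)$ solves \eqref{rod}, see \cite{ConStra, DaiHuo}. We write $H^\infty=\bigcap_mH^m(\R)$.

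\begin{theorem}\label{th:main}
Let $\gamma<1$. Let $f\in C^\infty(\R)$, let $I$ be a compact interval and $\Gamma\subset I$ a finite set, and let $k\in\mathbb N$ and $\varepsilon>0$. There exists $u_0\in H^\infty$ such that
\[
\|u_0-f\|_{C^k(I)}<\varepsilon,\qquad u_0^{(i)}=f^{(i)}\ \text{ on $\Gamma$ for }0\le i\le k,
\]
and such that the solution $u$ of \eqref{rod} with datum $u_0$ is global and bounded in every $H^m$.

Moreover, $u$ is a pure multi-soliton: there are speeds $0<c_1<\dots<c_N$, real numbers $x_1,\dots,x_N$ and $\kappa>0$ such that, for all $m$ and all $t\ge0$,
\[
\Bigl\|u(t)-\sum_{j=1}^Nc_j\phi(\cdot-x_j-c_jt)\Bigr\|_{H^m}\le C_me^{-\kappa t}.
\]
\end{theorem}

The following consequences are immediate.

\begin{corollary}\label{co:main}
Let $\gamma<1$ and $s>3/2$.
\begin{itemize}
\item[(a)] If $I$ is a bounded open interval, there is no nonempty open set $\mathcal O\subset H^s(I)$ such that $u_0|_I\in\mathcal O$ implies $T^*<\infty$.
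\item[(b)] No choice of the values of finitely many derivatives of $u_0$ at finitely many points implies $T^*<\infty$. In particular, for $\gamma\ne0$, there is no constant $\alpha$ such that $\gamma u_0'(x_0)<-\alpha|u_0(x_0)|$ implies $T^*<\infty$.
\end{itemize}
\end{corollary}

\begin{remark}
The bound $\gamma<1$ is sharp. For $1\le\gamma\le4$, by \cite{Bra}, the datum of a global solution satisfies $u_0'\ge-\beta_\gamma|u_0|$, which is a closed condition in $C^1(I)$.
\end{remark}

\begin{remark}
For $\gamma\neq0$, the approximation cannot hold in $H^s(\R)$. Indeed, there is a constant $C_\gamma$ such that $\gamma u_0'(x_0)<-C_\gamma\|u_0\|_{H^1}$ implies blowup \cite{ConStra, Zhou}. If $f$ is small and steep, then $u_0$ must carry a lot of energy outside $I$.
\end{remark}

\subsection{Earlier results on permanent and breaking waves}

For $\gamma=0$ all solutions are global, and the interest of Theorem~\ref{th:main} lies in its second part. For $\gamma=1$, McKean \cite{McK} showed that a solution breaks if and only if the potential $y_0=u_0-u_0''$ has a positive value to the left of a negative one. His integrability assumption on $y_0$ was recently removed by Luo, Ye and Yin \cite{LYY}. By Corollary~\ref{co:main}(b), for $\gamma<1$ every finite pattern of signs of $y_0$ is compatible with global existence.

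Criterion \eqref{BRE} was extended to generalized rod equations by Brandolese and Cortez \cite{BC1} and by Yang \cite{Yang}. When specialized to \eqref{rod-pde}, their hypotheses again require $\gamma\ge1$. In \cite[Section 4]{Bra} the tail of $\phi$ is used to show that, for $\gamma<1$, the constant in a criterion like \eqref{BRE} would have to be at least one. On the circle $\R/\mathbb Z$, Brandolese and Cortez \cite{BC2} did obtain local-in-space criteria for $\gamma\le-1.036\ldots$ and for $\gamma\ge0.269\ldots$. Corollary~\ref{co:main} shows that, below $\gamma=1$, these have no counterpart on the line.

The lack of global solutions for $\gamma\ne0,1$ is pointed out in \cite{Bra, BC1, BC2}. As far as we know, solitary waves were the only nontrivial examples in $H^s(\R)$. Multi-solitons of non-integrable equations have been constructed by many authors, in particular by Martel \cite{Mar} for generalized KdV equations, by El Dika and Martel \cite{EM} for BBM, and by Ming, Rousset and Tzvetkov \cite{MRT} for water waves. These works describe the solution when the waves are far apart. The collision of a large solitary wave with a small one was analyzed in \cite{MM, MMM, Per}. For the KdV equation, local limits of multi-solitons were studied by Marchenko \cite{March} by means of inverse spectral theory. We know of no earlier density theorem for the multi-solitons of a non-integrable equation.

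\subsection{Main idea of the proof}

The global solution is made of two groups of solitary waves, a slow one and a fast one.

In Section~\ref{sec:multi} we construct multi-solitons by solving the equation backward from $t=+\infty$, as in \cite{Mar, EM, MRT}. Equation \eqref{rod} has no linear term, and this makes a particularly simple quadratic form almost conserved. Higher derivatives are controlled with powers of the weight $1-\gamma\phi$. This weight is positive because $\gamma<1$: a solitary wave travels faster than the characteristics.

In Section~\ref{sec:sweep} we let a very fast solitary wave overtake a slower solution. On the time scale of the collision the latter is frozen, and the fast wave acts on it linearly. If $w$ is the profile after the collision, the profile before was $Sw$, where $S$ is a Fourier multiplier of modulus one whose phase is not affine. So $n$ fast waves act like a linear dispersive flow run for a time $n$. The use of a large auxiliary solution to gain control is in the spirit of Coron's return method \cite{Cor}.

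It then remains to find a train $w$ of well separated, ordered solitary waves such that $S^nw$ is close to $f$ on $I$. This is done in Section~\ref{sec:focus}. We spread the waves over a region of length of order $n$, and we displace them slightly so that their contributions refocus on $I$. The refocusing is that of dispersive blowup \cite{BS}. The positions are chosen at random, as in Maurey's empirical method \cite{Pis}.

From now on $\gamma<1$ is fixed.

\section{Multi-solitons}\label{sec:multi}

\subsection{Notation and coercivity}

We write $\|\cdot\|_m$ for the $H^m(\R)$ norm, $\ip\cdot\cdot$ for the $L^2$ product, and $\Lambda=1-\partial_x^2$, so that $\|r\|_1^2=\ip{\Lambda r}{r}$. Let
\[
K_ar=3ar-\gamma(ar_{xx}+a_xr_x+a_{xx}r),\qquad B(a,r)=\partial_x\Lambda^{-1}K_ar.
\]
The operator $K_a$ is symmetric on $L^2$, and $K_ar=K_ra$. Using $p''*g=p*g-g$, one finds
\begin{align}
B(a,r)&=\gamma(ar)_x+p'*\bigl((3-\gamma)ar+\gamma a_xr_x\bigr)\label{B1}\\
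&=\gamma ar_x+p'*\bigl(((3-\gamma)a-\gamma a_{xx})r\bigr)+\gamma\,p*(a_xr).\label{B2}
\end{align}
Thus \eqref{rod} is the equation $u_t+\frac12B(u,u)=0$. By \eqref{B1}, for $m\ge1$,
\begin{equation}\label{Best}
\|B(a,r)\|_m\le C\sum_{i+l\le m+1}\|\partial_x^ia\,\partial_x^lr\|_0\le C\|a\|_{m+1}\|r\|_{m+1}.
\end{equation}

Differentiating \eqref{profile} gives $\Lambda\phi=\frac12K_\phi\phi$. Hence the operator
\[
L=\Lambda-K_\phi=-\partial_x(b\,\partial_x)+1-3\phi+\gamma\phi'',\qquad b=1-\gamma\phi\ge\min(1,1-\gamma)>0,
\]
satisfies $L\phi'=0$ and $L\phi=-\Lambda\phi$. The next lemma is the usual ingredient of orbital stability, cf.\ \cite{ConStra}.

\begin{lemma}\label{lem:coer}
There is $C>0$ such that $\|r\|_1^2\le C\bigl(\ip{Lr}{r}+C\ip{r}{\Lambda\phi}^2+C\ip{r}{\Lambda\phi'}^2\bigr)$ for all $r\in H^1$.
\end{lemma}

\begin{proof}
The essential spectrum of $L$ is $[1,\infty)$, and $\phi'$ has exactly one zero. By Sturm's theory, $L$ has exactly one negative eigenvalue, and its kernel is $\R\phi'$. If $\ip{r}{\Lambda\phi}=0$, then $\ip{Lr}{\phi}=0$. Since $\ip{L\phi}{\phi}<0$, this forces $\ip{Lr}{r}\ge0$. If equality holds, the Cauchy--Schwarz inequality shows that $Lr$ annihilates this hyperplane. It also annihilates $\phi$, so $r\in\R\phi'$.

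The form is therefore positive definite on $\{\ip{r}{\Lambda\phi}=\ip{r}{\Lambda\phi'}=0\}$. It is coercive there, being a weakly continuous perturbation of $\int(br_x^2+r^2)$. The lemma follows by splitting off the components of $r$ along $\phi$ and $\phi'$.
\end{proof}

Let $N\ge2$, let $\bc=(c_1,\dots,c_N)$ be nonzero speeds with $c_1<\dots<c_N$, and let $\bx\in\R^N$. We set
\begin{gather*}
\phi_j=\phi(x-x_j-c_jt),\qquad U=U_{\bc,\bx}=\sum_jc_j\phi_j,\\
d(\bx)=\min_j(x_{j+1}-x_j),\qquad\sigma=\min_j(c_{j+1}-c_j).
\end{gather*}
For $t\ge0$, consecutive centers are at distance at least $d(\bx)+\sigma t$. The \emph{residual} of a function $\bar u$ is $\cE=\bar u_t+\frac12B(\bar u,\bar u)$.

\subsection{A backward estimate}

\begin{lemma}\label{lem:back}
Given $\bc$, an integer $m\ge2$ and $\kappa>0$, there are $\delta,C>0$ with the following property. Let $d(\bx)\ge1/\delta$ and $0\le t_0\le T$. Let $u$ and $\bar u$ belong to $C([t_0,T],H^{m+1})\cap C^1([t_0,T],H^m)$, where $u$ solves \eqref{rod} and $\bar u$ has residual $\cE$. Assume that $r=u-\bar u$ and $\bar u$ satisfy
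\[
\|\bar u-U\|_{m+1}\le\delta,\qquad\|r\|_m\le\delta\qquad\text{on }[t_0,T].
\]
Then
\[
\sup_{[t_0,T]}e^{\kappa t}\|r(t)\|_m\le C\eta,\qquad\text{where}\quad\eta=e^{\kappa T}\|r(T)\|_m+\sup_{[t_0,T]}e^{\kappa t}\|\cE(t)\|_m.
\]
\end{lemma}

\begin{proof}
Constants depend only on $\gamma,\bc,m,\kappa$, and not on $\delta\le1$. Let $M_l=\sup_{[t_0,T]}e^{\kappa t}\|r\|_l$. We have
\begin{equation}\label{eq:r}
r_t+B(U,r)=F,\qquad F=-B(\bar u-U,r)-\tfrac12B(r,r)-\cE.
\end{equation}
The product of a derivative of $\phi_i$ and a derivative of $\phi_j$, $i\ne j$, is $O(e^{-d(\bx)/2})=O(\delta)$ in $L^2\cap L^\infty$.

\smallskip\noindent\emph{Step 1: the top derivative.}
Let $Z=\partial_x^mr$. By \eqref{B2},
\[
\partial_x^mB(U,r)=\gamma UZ_x+m\gamma U_xZ+O(\|r\|_{m-1})\quad\text{in }L^2.
\]
By \eqref{B1} and Leibniz' rule, since $m\ge2$,
\[
\partial_x^m\bigl(B(\bar u-U,r)+\tfrac12B(r,r)\bigr)=\gamma(u-U)Z_x+O(\delta\|r\|_m)\quad\text{in }L^2.
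\]
Hence
\[
Z_t+\gamma uZ_x+m\gamma U_xZ=O\bigl(\|r\|_{m-1}+\delta\|r\|_m+\|\cE\|_m\bigr)\quad\text{in }L^2.
\]
The weight $\rho=\prod_j(1-\gamma\phi_j)^{2m-1}$ is bounded above and below by positive constants. Since $\|u-U\|_{W^{1,\infty}}\le C\delta$,
\[
(\partial_t+\gamma u\partial_x)\log(1-\gamma\phi_j)=\gamma\phi_j'\,\frac{c_j-\gamma u}{1-\gamma\phi_j}=\gamma c_j\phi_j'+O(\delta).
\]
Therefore $\rho_t+\gamma(u\rho)_x-2m\gamma U_x\rho=O(\delta)$, and
\[
\Bigl|\frac{\dd}{\dd t}\int\rho Z^2\Bigr|\le C\bigl(\|r\|_{m-1}+\delta\|r\|_m+\|\cE\|_m\bigr)\|r\|_m.
\]
Integrating on $[t,T]$, we get $M_m^2\le C\bigl(M_1^2+\eta^2+(M_{m-1}+\delta M_m+\eta)M_m\bigr)$. We interpolate $H^{m-1}$ between $H^1$ and $H^m$ and obtain, for $\delta$ small,
\begin{equation}\label{step1}
M_m\le C(M_1+\eta).
\end{equation}

\smallskip\noindent\emph{Step 2: almost conserved quantities.}
Let $K_j=K_{\phi_j}$, $L_j=\Lambda-K_j$, $\cL=\Lambda-\sum_jK_j$, and
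\[
Q(r)=\ip{\cL r}{r},\qquad\alpha_j=\ip{r}{\Lambda\phi_j},\qquad\beta_j=\ip{r}{\Lambda\phi_j'}.
\]
By \eqref{Best}, $\|F\|_1\le C\delta\|r\|_2+\|\cE\|_1$. We have $\partial_tK_j=-c_jK_{\phi_j'}$. Moreover $2\ip{r_x}{K_jr}=-\ip{K_{\phi_j'}r}{r}$, because $[\partial_x,K_a]=K_{a_x}$. These two contributions to the time derivative of $Q$ cancel, and \eqref{eq:r} gives
\[
\frac{\dd}{\dd t}Q(r)=2\sum_{i,j}c_i\ip{K_jr}{p'*K_ir}+2\ip{\cL r}{F}.
\]
The terms with $i=j$ vanish, since $p'$ is odd. The others are $O(\delta\|r\|_2^2)$, by the exponential decay of $p'$, $\phi_i$ and $\phi_j$. Thus
\begin{equation}\label{dQ}
\Bigl|\frac{\dd}{\dd t}Q(r)\Bigr|\le C\bigl(\delta\|r\|_2+\|\cE\|_1\bigr)\|r\|_2.
\end{equation}
From \eqref{eq:r} and $L_j\phi_j'=0$ we also get
\begin{equation}\label{dab}
|\alpha_j'|+\bigl|\beta_j'+c_j\ip{r}{L_j\phi_j''}\bigr|\le C\bigl(\delta\|r\|_2+\|\cE\|_1\bigr).
\end{equation}

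\smallskip\noindent\emph{Step 3: conclusion.}
Take a smooth partition $\sum_j\vartheta_j^2=1$, with $|\vartheta_j'|\le C\delta$ and $\vartheta_j=1$ within distance $d(\bx)/4$ of the center of $\phi_j$. For $g\in H^1$ we have
\[
Q(g)=\sum_j\ip{L_j\vartheta_jg}{\vartheta_jg}+O(\delta\|g\|_1^2).
\]
So Lemma~\ref{lem:coer} gives, for $\delta$ small,
\[
\|g\|_1^2\le C|Q(g)|+C\sum_j\bigl(\ip{g}{\Lambda\phi_j}^2+\ip{g}{\Lambda\phi_j'}^2\bigr).
\]
We apply this to $r^\perp=r-\|\phi'\|_1^{-2}\sum_j\beta_j\phi_j'$. As $\|\cL\phi_j'\|_0\le C\delta$ and $\ip{\phi'}{\Lambda\phi}=0$, we find
\[
\|r^\perp\|_1^2\le C\Bigl(|Q(r)|+\sum_j\alpha_j^2+\delta\|r\|_1^2\Bigr).
\]
Integrating \eqref{dQ} and the bound for $\alpha_j'$ on $[t,T]$ now yields
\[
e^{\kappa t}\|r^\perp(t)\|_1\le C\Theta,\qquad\Theta=\eta+\sqrt\delta\,M_m+\sqrt{\eta M_m}.
\]
Since $L_j\phi_j'=0$, we have $\ip{r}{L_j\phi_j''}=\ip{r^\perp}{L_j\phi_j''}+O(\delta\|r\|_1)$. Then \eqref{dab} gives $e^{\kappa t}|\beta_j|\le C\Theta$. Hence $M_1\le C\Theta$, and \eqref{step1} implies $M_m\le C\eta$ if $\delta$ is small.
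\end{proof}

\begin{proposition}\label{prop:corr}
Given $\bc$, $m\ge2$ and $\kappa>0$, there are $\delta_1,C>0$ with the following property. Let $d(\bx)\ge1/\delta_1$ and $0\le\eta\le\delta_1$. Let $\bar u\in C^1([0,\infty),H^{m+2})$ satisfy
\[
\|\bar u(t)-U(t)\|_{m+2}\le\delta_1,\qquad\|\cE(t)\|_{m+1}\le\eta e^{-\kappa t}\qquad(t\ge0).
\]
Then \eqref{rod} has a solution $u\in C([0,\infty),H^m)$ with $\|u(t)-\bar u(t)\|_m\le C\eta e^{-\kappa t}$. Moreover, the solution $u^T$ with $u^T(T)=\bar u(T)$ exists on $[0,T]$, and $\|u^T(0)-u(0)\|_m\le C\eta e^{-\kappa T/2}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:back} with the parameters $m+1$ and $\kappa$. By a continuity argument, $u^T$ exists on $[0,T]$ and $\|u^T-\bar u\|_{m+1}\le C\eta e^{-\kappa t}$ there. For $T'>T$, apply the lemma again, with the parameters $m$ and $\kappa/2$ and with $u^{T'}$ in the role of $\bar u$. The residual is now zero, so $\|u^T-u^{T'}\|_m\le C\eta e^{-\kappa T/2}$ on $[0,T]$. Thus $u^T$ converges in $H^m$, locally uniformly in time, and its limit is the required solution.
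\end{proof}

\subsection{Construction of multi-solitons}

\begin{proposition}\label{prop:multi}
For all $\bc$ and $\bx$ as above there is a unique maximal solution $u_{\bc,\bx}\in C((T_-,\infty),H^3)$ of \eqref{rod} such that $\|u_{\bc,\bx}(t)-U_{\bc,\bx}(t)\|_3$ decays exponentially as $t\to+\infty$. It takes values in $H^\infty$, and it has the following properties.
\begin{itemize}
\item[(a)] For each $m$ there are $d_m$ and $C_m$, depending on $\bc$, such that $d(\bx)\ge d_m$ implies $T_-<0$ and
\[
\|u_{\bc,\bx}(t)-U_{\bc,\bx}(t)\|_m\le C_me^{-(d(\bx)+\sigma t)/2}\qquad(t\ge0).
\]
\item[(b)] Let $\Omega\subset\R^N$ be compact, and assume that $T_-<0$ for all $\bx\in\Omega$. Then $\bx\mapsto u_{\bc,\bx}(0)$ is continuous from $\Omega$ to each $H^m$. There are $a,C,C_m>0$ such that, for $\bx\in\Omega$, $t\ge0$ and all $m$,
\[
\|u_{\bc,\bx}(t)-U_{\bc,\bx}(t)\|_m\le C_me^{-\sigma t/2},\qquad|\partial_x^mu_{\bc,\bx}(t,x)|\le C_me^{Ct-a|x|}.
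\]
\end{itemize}
\end{proposition}

\begin{proof}
A translation of time by $t_1$ replaces $\bx$ by $\bx+t_1\bc$, which makes $d(\bx)$ as large as we wish. Suppose that two solutions approach $U$ in $H^3$ at a rate $e^{-\kappa t}$. After such a translation, Lemma~\ref{lem:back} applies to them with $m=2$ and the rate $\kappa/2$. Letting $T\to\infty$, we see that they coincide.

The residual of $U$ is $\sum_{i<j}c_ic_jB(\phi_i,\phi_j)$, which is $O(e^{-(d(\bx)+\sigma t)/2})$ in every $H^m$. Proposition~\ref{prop:corr} with $\bar u=U$ and $\kappa=\sigma/2$ gives existence and (a). By uniqueness, the solution does not depend on $m$.

In (b), choose $t_1$ such that $d(\bx+t_1\bc)\ge d_m$ on $\Omega$. Then $u_{\bc,\bx}(t_1)$ is a uniform limit in $H^m$ of the functions $u^T(t_1)$, which are continuous in $\bx$. By continuous dependence, $\bx\mapsto u_{\bc,\bx}$ is continuous from $\Omega$ to $C([0,t_1],H^m)$. Together with (a), this proves the first estimate.

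For the second one, let $u=u_{\bc,\bx}$ and $\Pi=p*(\frac{3-\gamma}2u^2+\frac\gamma2u_x^2)$. Equation \eqref{rod} implies
\[
\partial_t(u^2+u_x^2)+\partial_x\bigl((\gamma-1)u^3+\gamma uu_x^2+2u\Pi\bigr)=0.
\]
Let $\Psi>0$ be bounded and Lipschitz, with $|\Psi'|\le\nu\Psi$ and $\nu\le\frac12$. Then $p*\Psi\le C\Psi$. So $E_\Psi=\int\Psi(u^2+u_x^2)$ satisfies
\begin{equation}\label{weighted}
|E_\Psi'|\le C_0\nu E_\Psi,
\end{equation}
where $C_0$ depends only on $\gamma$ and $\sup|u|$. Fix $\nu$ with $C_0\nu\le\sigma/2$, and take $\Psi=\min(1,e^{\nu(|x|-R)})$. With $c_*=\max|c_j|$, we get for all $R,T>0$
\[
\int_{|x|\ge R}(u^2+u_x^2)(0,x)\dd x\le e^{\sigma T/2}E_\Psi(T)\le Ce^{\sigma T/2}\bigl(e^{\nu(c_*T-R)}+e^{-\sigma T}\bigr).
\]
If $T$ is a small multiple of $R$, the right-hand side decays exponentially in $R$. Hence $\int e^{4a|x|}(u^2+u_x^2)(0,x)\dd x\le C$ for some $a\in(0,\frac18]$. Applying \eqref{weighted} to truncations of $e^{4a|x|}$ gives $\int e^{4a|x|}u^2(t,x)\dd x\le Ce^{Ct}$. We conclude with the interpolation inequality $|\partial_x^mu(x)|^2\le C_m\|u\|_{L^2(x-1,x+1)}\|u\|_{2m+2}$.
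\end{proof}

We call $u_{\bc,\bx}$ the \emph{multi-soliton} with speeds $\bc$ and positions $\bx$. By \eqref{scaling} and uniqueness,
\begin{equation}\label{multiscale}
u_{\lambda\bc,\bx}(t)=\lambda u_{\bc,\bx}(\lambda t)\qquad(\lambda>0).
\end{equation}

\section{Fast solitary waves as a dispersive medium}\label{sec:sweep}

\subsection{The linearized equation}

We now study
\begin{equation}\label{lin}
z_t+B\bigl(\phi(\cdot-t),z\bigr)=0.
\end{equation}
Let $\hat w(\xi)=\int e^{-ix\xi}w(x)\dd x$. We use the same letter for a Fourier multiplier and its symbol. Let $\cX_a$ be the space of smooth real functions $w$ such that all the seminorms $\sup_xe^{a|x|}|w^{(m)}(x)|$ are finite. Fix a smooth function $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

\begin{proposition}\label{prop:S}
There are $a_0>0$ and a function $S$, holomorphic and bounded on the strip $|\Ima\xi|\le a_0$, with the following properties.
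\begin{itemize}
\item[(a)] On the real axis, $S(-\xi)=\overline{S(\xi)}$ and $S=e^{i\theta}$, where $\theta$ is real-valued and analytic, and $\theta''\not\equiv0$.
\item[(b)] Let $0<\kappa<a\le a_0$ and $w\in\cX_a$. Then \eqref{lin} has a real solution on $\R\times\R$ of the form
\[
z(t,x)=w(x)+\chi(x-t)(Sw-w)(x)+\tilde z(t,x-t),
\]
where $|\partial_t^l\partial_y^m\tilde z(t,y)|\le C_{l,m}e^{-\kappa t}e^{-|y|/4}$. The constants are uniform for $w$ in bounded subsets of $\cX_a$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{B2}, the function $e^{i\xi t}f(x-t)$ solves \eqref{lin} if and only if
\begin{equation}\label{eig}
bf'-i\xi f=\cH f,\qquad\cH f=p'*(Wf)+\gamma\,p*(\phi'f),
\end{equation}
where $b=1-\gamma\phi$ and $W=(3-\gamma)\phi-\gamma\phi''$. Let $s(y)=\int_0^yb^{-1}$. This is an odd diffeomorphism of $\R$, and $s(y)=y\pm\ell+O(e^{-|y|})$ as $y\to\pm\infty$, for some real $\ell$. For $|\Ima\xi|<\frac14$ and $F\in C_b(\R)$, set
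\[
T_\xi F(y)=\int_{-\infty}^ye^{-i\xi s}\,b^{-1}\,\cH(e^{i\xi s}F)\dd y'.
\]
Then $f=e^{i\xi s}F$ solves \eqref{eig} if and only if $F-T_\xi F$ is constant.

\smallskip\noindent\emph{Step 1: solving \eqref{eig}.}
Let $f=e^{i\xi s}F$ and $g=\cH f$. Then
\begin{equation}\label{gprime}
g'=-Wf+p*(Wf)+\gamma\,p'*(\phi'f),
\end{equation}
and $|g|+|g'|\le C\|F\|_\infty e^{-3|y|/4}$, uniformly in $\xi$. It follows that $|(T_\xi F)'|\le C\|F\|_\infty e^{-|y|/2}$. So $T_\xi$ is a compact operator on $C_b(\R)$, and it depends holomorphically on $\xi$. Since $e^{-i\xi s}b^{-1}=\frac i\xi\partial_ye^{-i\xi s}$, an integration by parts gives
\begin{equation}\label{ibp}
T_\xi F(y)=\frac i\xi\Bigl(e^{-i\xi s(y)}g(y)-\int_{-\infty}^ye^{-i\xi s}g'\dd y'\Bigr).
\end{equation}
In particular $\|T_\xi\|\le C/|\xi|$. By the analytic Fredholm theorem, $(1-T_\xi)^{-1}$ is meromorphic in the strip, and its poles form a bounded set. We fix $a_0\in(0,\frac18)$ such that all the poles with $|\Ima\xi|\le a_0$ are real. There are finitely many of them. Define
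\[
F_\xi=(1-T_\xi)^{-1}1,\qquad\tau(\xi)=F_\xi(+\infty),\qquad S(\xi)=e^{2i\ell\xi}\tau(\xi).
\]
Note that $F_\xi(-\infty)=1$, and that $\tau(\xi)\to1$ as $|\xi|\to\infty$ in the strip.

\smallskip\noindent\emph{Step 2: proof of (a).}
Let $\xi$ be real and not a pole. Clearly $\overline{F_\xi}=F_{-\xi}$. Since $b$, $W$ and $p$ are even and $\phi'$ is odd, \eqref{eig} is invariant under $f(y)\mapsto\overline{f(-y)}$. Hence $F^*(y)=\overline{F_\xi(-y)}$ satisfies $F^*-T_\xi F^*=\overline{\tau(\xi)}$, that is, $F^*=\overline{\tau(\xi)}F_\xi$. Letting $y\to+\infty$, we get $|\tau(\xi)|=1$. The meromorphic function $\tau$ therefore has no real poles. So $S$ is holomorphic and bounded for $|\Ima\xi|\le a_0$, and $S=e^{i\theta}$ on $\R$.

Now let $\xi\to+\infty$ along the real axis, and take $F=1$ in \eqref{gprime} and \eqref{ibp}. The two convolutions in \eqref{gprime} tend to zero pointwise by the Riemann--Lebesgue lemma, and they are bounded by $Ce^{-3|y|/4}$. Since $F_\xi=1+T_\xi1+O(\xi^{-2})$, we obtain
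\begin{equation}\label{asym}
\xi\,(\tau(\xi)-1)\longrightarrow i\int W=i(3-\gamma)\int\phi\ne0.
\end{equation}
If $\theta$ were affine, then $\tau$ would be a pure exponential tending to $1$. Thus $\tau\equiv1$, which contradicts \eqref{asym}.

\smallskip\noindent\emph{Step 3: proof of (b).}
On the line $\Ima\xi=\kappa$ there are no poles, and $\|F_\xi\|_\infty$ is bounded. Write
\[
f_\xi=e^{i\xi(s+\ell)}F_\xi=e_\xi+\tilde f_\xi,\qquad e_\xi(y)=e^{i\xi y}\bigl(1+\chi(y)(S(\xi)-1)\bigr).
\]
We claim that, for all $m$ and some exponents $n_m$,
\begin{equation}\label{ftilde}
|\partial_y^m\tilde f_\xi(y)|\le C_m(1+|\xi|)^{n_m}e^{-|y|/4}.
\end{equation}
For $m=0$ this follows from the asymptotics of $s$ and from $|F_\xi'|\le Ce^{-|y|/2}$. Next, induction in \eqref{eig} shows that each derivative of $f_\xi$ is $O(e^{|y|/4})$, with a constant that grows polynomially in $\xi$. In the same sense, each derivative of $\cH f_\xi$ is $O(e^{-3|y|/4})$, and so is each derivative of
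\[
(b\partial_y-i\xi)e_\xi=e^{i\xi y}\bigl[-i\xi\gamma\phi\,(1+\chi(S-1))+b\chi'(S-1)\bigr].
\]
Now \eqref{ftilde} follows by induction from $b\tilde f_\xi'=i\xi\tilde f_\xi+\cH f_\xi-(b\partial_y-i\xi)e_\xi$.

The function $\hat w$ is holomorphic for $|\Ima\xi|<a$, and rapidly decreasing in smaller strips. Therefore
\[
z(t,x)=\operatorname{Re}\frac1{2\pi}\int_{\Ima\xi=\kappa}\hat w(\xi)\,e^{i\xi t}f_\xi(x-t)\dd\xi
\]
solves \eqref{lin}. In the contribution of $e_\xi$ we move the contour to the real axis, and we obtain $w+\chi(x-t)(Sw-w)$. The contribution of $\tilde f_\xi$ is $\tilde z$. It satisfies the stated bounds by \eqref{ftilde}, because $|e^{i\xi t}|=e^{-\kappa t}$.
\end{proof}

By (a), $S$ preserves real functions and is an isometry of every $H^m$. A shift of contour shows that each power $S^j$, $j\ge0$, maps $\cX_a$ continuously into $\cX_{a'}$ when $a'<\min(a,a_0)$.

\subsection{The nonlinear equation}

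The next proposition adds $n$ fast waves to a given multi-soliton. They start on its left and overtake it.

\begin{proposition}\label{prop:sweep}
Let $\bc$ and $\Omega$ be as in Proposition~\ref{prop:multi}(b). Let $n\ge2$, $m\ge3$, $\varepsilon>0$, and let $I$ be a compact interval. There are $\mu,D>0$, with $1/\mu>c_N$, such that for all $\bx\in\Omega$ the multi-soliton with speeds and positions
\[
\bc^\sharp=\Bigl(\bc,\frac1\mu,\frac2\mu,\dots,\frac n\mu\Bigr),\qquad\bx^\sharp=\bigl(\bx,-nD,-(n-1)D,\dots,-D\bigr)
\]
is defined at $t=0$ and satisfies
\[
\bigl\|u_{\bc^\sharp,\bx^\sharp}(0)-S^nu_{\bc,\bx}(0)\bigr\|_{H^m(I)}\le\varepsilon.
\]
\end{proposition}

\begin{proof}
Let $v=u_{\bc,\bx}$ and $w_j=S^jv(0)$ for $0\le j\le n$. Choose $a\in(0,a_0)$ so small that the pointwise bound of Proposition~\ref{prop:multi}(b) holds and the $w_j$ stay in a bounded subset of $\cX_a$ for $\bx\in\Omega$. Set
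\[
\kappa=\min\Bigl(\frac a4,\frac1{40n}\Bigr),\qquad A=e^{\kappa nD},\qquad\mu=A^{-5}.
\]
We will let $D\to\infty$. Note that $A^5\le e^{D/8}$. All constants below are independent of $D$ and of $\bx\in\Omega$.

\smallskip\noindent\emph{Step 1: an approximate solution.}
We work on the time scale where the fast waves have speeds $1,\dots,n$. Let
\[
X_j(t)=jt-(n+1-j)D,\qquad R_j=j\phi(x-X_j(t)),\qquad R=\sum_{j=1}^nR_j.
\]
For $t\ge0$ we have $X_{j+1}-X_j=D+t$ and $e^{-\kappa X_j}\le Ae^{-\kappa t}$. Let $z_j$ be the solution given by Proposition~\ref{prop:S}(b) for $w=w_{j-1}$, and put
\begin{align*}
\zeta_j(t,x)&=z_j(X_j(t),x)-w_{j-1}(x)\\
&=\chi(x-X_j)(w_j-w_{j-1})(x)+\tilde z_j(X_j,x-X_j).
\end{align*}
Then $\partial_t\zeta_j+B(R_j,\zeta_j+w_{j-1})=0$. For every $l$ and all $t\ge0$,
\begin{gather}
\|\zeta_j\|_l\le Ce^{-\kappa X_j}\le CAe^{-\kappa t},\label{z1}\\
|\partial_x^l\zeta_j|\le CAe^{-(X_j-x)_+/4},\qquad
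|\partial_x^l(\zeta_j-w_j+w_{j-1})|\le CAe^{-(x-X_j)_+/4}.\label{z2}
\end{gather}
With $\zeta=\sum_j\zeta_j$ and $\tilde v(t)=v(\mu t)$, we define
\[
\bar u=R+\mu\tilde v+\mu\zeta.
\]

\smallskip\noindent\emph{Step 2: its residual.}
The functions $R_j$ and $\mu\tilde v$ solve \eqref{rod}, and $w_{j-1}=w_0+\sum_{i<j}(w_i-w_{i-1})$. Hence $\cE=\cE_1+\cE_2+\cE_3+\cE_4$, where
\begin{align*}
\cE_1&=\sum_{i<j}B(R_i,R_j),\\
\cE_2&=\mu\sum_jB\Bigl(R_j,\ \sum_{i<j}(\zeta_i-w_i+w_{i-1})+\sum_{i>j}\zeta_i\Bigr),\\
\cE_3&=\mu\sum_jB(R_j,\tilde v-w_0),\\
\cE_4&=\mu^2B(\tilde v,\zeta)+\tfrac12\mu^2B(\zeta,\zeta).
\end{align*}
We estimate these terms by \eqref{Best}. Using \eqref{z2}, \eqref{z1} and $\mu A\le1$, we get
\[
\|\cE_1\|_{m+1}+\|\cE_2\|_{m+1}\le Ce^{-(D+t)/4},\qquad\|\cE_4\|_{m+1}\le C\mu^2A^2e^{-\kappa t}.
\]
Proposition~\ref{prop:multi}(b) and the equation $v_t=-\frac12B(v,v)$ give $|\partial_x^lv_t|\le Ce^{Ct-a|x|}$. So $|\partial_x^l(\tilde v-w_0)|\le C\mu te^{C\mu t}e^{-a|x|}$. Since $e^{-a|X_j|}\le e^{-4\kappa X_j}\le A^4e^{-4\kappa t}$, we obtain, for $D$ large,
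\[
\|\cE_3\|_{m+1}\le C\mu^2te^{C\mu t}\sum_je^{-a|X_j|}\le C\mu^2A^4e^{-\kappa t}.
\]
Altogether, $\|\cE\|_{m+1}\le\eta e^{-\kappa t}$ with $\eta=C(e^{-D/4}+\mu^2A^4)$. Thus
\begin{equation}\label{etamu}
\eta/\mu\le C(e^{-D/8}+A^{-1})\longrightarrow0\qquad\text{as }D\to\infty.
\end{equation}

\smallskip\noindent\emph{Step 3: the exact solution.}
We have $\|\bar u-R\|_{m+2}\le C\mu A\to0$. So for $D$ large Proposition~\ref{prop:corr} applies, with the speeds $(1,\dots,n)$. It gives a solution $u$ on $[0,\infty)$ with $\|u-\bar u\|_m\le C\eta e^{-\kappa t}$. By \eqref{scaling}, $u^\sharp(t)=\mu^{-1}u(t/\mu)$ is also a solution, and
\[
u^\sharp(t)=\mu^{-1}R(t/\mu)+v(t)+\zeta(t/\mu)+\mu^{-1}(u-\bar u)(t/\mu).
\]
The last two terms decay exponentially in $H^3$. For $D$ large, $1/\mu>c_N$. By the uniqueness in Proposition~\ref{prop:multi}, $u^\sharp=u_{\bc^\sharp,\bx^\sharp}$.

Finally, $X_j(0)\le-D$, so $\chi(x-X_j(0))=1$ on $I$ for $D$ large. On $I$, the sum $v(0)+\zeta(0)$ then equals $w_n$ plus the terms $\tilde z_j$. Therefore
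\[
\|u^\sharp(0)-w_n\|_{H^m(I)}\le C\bigl(A^5e^{-D}+Ae^{-D/4}+\eta/\mu\bigr),
\]
which tends to zero by \eqref{etamu}.
\end{proof}

\section{Focusing a train of solitary waves}\label{sec:focus}

The functions $\theta''$ and $\hat\phi$ are analytic on $\R$, and neither vanishes identically. We fix an open interval $J$, with compact closure in $(0,\infty)$, such that neither vanishes on $\overline J$. The same then holds on $-\overline J$. Let $\cV$ be the space of real functions whose Fourier transform belongs to $C_c^\infty(J\cup(-J))$.

For every compact interval $I$ and every $k$, the space $\cV$ is dense in $C^k(I)$. Indeed, a continuous linear form on $C^k(I)$ is a compactly supported distribution. If it annihilates $\cV$, then its Fourier transform, which is entire, vanishes on $J$. So the form is zero.

\begin{proposition}\label{prop:focus}
Let $\cA$ be a compact subset of a finite-dimensional subspace of $\cV$. Let $I$ be a compact interval, $m\ge3$ and $\varepsilon>0$. There are integers $n,N\ge2$, speeds $0<c_1<\dots<c_N$ and a continuous map $\cA\ni f\mapsto\bx^f\in\R^N$ such that, for all $f\in\cA$, the multi-soliton $u_{\bc,\bx^f}$ is defined at $t=0$ and
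\[
\|S^nu_{\bc,\bx^f}(0)-f\|_{H^m(I)}\le\varepsilon.
\]
\end{proposition}

\begin{proof}
We will choose a small $h>0$, then a large $N$, then a large $n$. The constants $C$ do not depend on these three parameters.

\smallskip\noindent\emph{Step 1: the dispersed target.}
For $f\in\cV$, define $\psi^f\in\cV$ by $-\phi'*\psi^f=f$. This is possible because $\xi\hat\phi(\xi)\ne0$ on $J\cup(-J)$. Let
\[
G^f(x)=\sqrt n\,S^{-n}\psi^f(x)=\frac{\sqrt n}{2\pi}\int e^{i(x\xi-n\theta(\xi))}\,\widehat{\psi^f}(\xi)\dd\xi,
\]
which is linear in $f$. Put $M=1+\max_{\overline J}|\theta'|$. For $f\in\cA$,
\begin{equation}\label{disp}
\|G^f\|_\infty\le C,\qquad\|G^f\|_{L^2(|x|\ge Mn)}\le C.
\end{equation}
The first bound is van der Corput's lemma, since $\theta''\ne0$ on the support of the integrand. If $|x|\ge Mn$, then $|x-n\theta'(\xi)|\ge|x|/M$ on this support. One integration by parts gives $|G^f(x)|\le C\sqrt n/|x|$, and the second bound follows.

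\smallskip\noindent\emph{Step 2: a random train.}
Fix a probability density $\omega\in C_c^\infty(\R)$ that is equal to its maximum $\omega_0$ on $[-M,M]$. Let $Y_1,\dots,Y_N$ be independent random points with density $\omega_n(y)=n^{-1}\omega(y/n)$. Let $\pi(j)$ be the rank of $Y_j$ in increasing order, and set
\[
\bar c=\frac{\sqrt n}{h\omega_0N},\qquad c_j=\bar c\Bigl(1+h^2\frac{\pi(j)}N\Bigr),\qquad x_j^f=Y_j+hG^f(Y_j).
\]
We take $h\le1$ so small that $h\|G^f\|_\infty\le1$ on $\cA$. Let $P=S^n\phi$, so that $\|P\|_l=\|\phi\|_l$ for all $l$. Let $I'=I+[-1,1]$. By Fubini's theorem and $\omega_n\le\omega_0/n$,
\begin{equation}\label{fubini}
\EE\,\|P(\cdot-Y_j)\|_{H^{m+2}(I')}^2\le C/n.
\end{equation}
We decompose
\[
\Sigma^f:=S^nU_{\bc,\bx^f}(0)=\sum_jc_jP(\cdot-x_j^f)=\Sigma_1+\Sigma_2^f+\Sigma_3^f,
\]
where
\[
\Sigma_1=\bar c\sum_jP(\cdot-Y_j),\qquad\Sigma_2^f=-\bar ch\sum_jG^f(Y_j)P'(\cdot-Y_j).
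\]
In the rest of the proof, $\|\cdot\|$ is the norm of the Hilbert space $H^m(I)$.

By Taylor's formula and $|c_j-\bar c|\le\bar ch^2$, we have
\[
\|\Sigma_3^f\|\le C\bar ch^2\sum_j\|P(\cdot-Y_j)\|_{H^{m+2}(I')}.
\]
So \eqref{fubini} gives $\EE\sup_{\cA}\|\Sigma_3^f\|\le C\bar ch^2N/\sqrt n\le Ch$.

The mean of $\Sigma_1$ is $\bar cN\,P*\omega_n$. We have $|\hat P|=|\hat\phi|$ and $\|\widehat{\omega_n}\|_{L^1}=C/n$. Hence $\|\EE\Sigma_1\|\le C\bar cN/n\le C/(h\sqrt n)$.

The mean of $\Sigma_2^f$ is
\[
\EE\Sigma_2^f=-P'*\Bigl(\frac{\omega(\cdot/n)}{\omega_0}\,S^{-n}\psi^f\Bigr).
\]
Without the factor $\omega(\cdot/n)/\omega_0$, the right-hand side would be $-\phi'*\psi^f=f$. This factor lies in $[0,1]$ and equals $1$ for $|x|\le Mn$. By the Cauchy--Schwarz inequality and \eqref{disp}, $\|\EE\Sigma_2^f-f\|\le C/\sqrt n$.

Finally, $\Sigma_1$ and $\Sigma_2^f$ are sums of $N$ independent terms. By \eqref{fubini} and \eqref{disp},
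\[
\EE\|\Sigma_1-\EE\Sigma_1\|^2\le\frac{C\bar c^2N}n\le\frac C{h^2N},\qquad
\EE\|\Sigma_2^f-\EE\Sigma_2^f\|^2\le\frac CN.
\]
As $\Sigma_2^f$ is linear in $f$, we may apply the last bound to a basis of the span of $\cA$ and take the supremum inside the expectation. We arrive at
\begin{equation}\label{mean}
\EE\sup_{f\in\cA}\|\Sigma^f-f\|\le C\Bigl(h+\frac1{h\sqrt N}+\frac1{h\sqrt n}\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: choice of the parameters.}
Fix $h$, and then $N$, so that the right-hand side of \eqref{mean} is at most $\varepsilon/4$ for all large $n$. With probability at least $\frac12$, we then have $\sup_\cA\|\Sigma^f-f\|\le\varepsilon/2$. The probability that two of the $Y_j$ are within distance $\sqrt n$ of each other is at most $\omega_0N^2/\sqrt n$. So for every large $n$ there is a realization such that, after relabeling the $Y_j$ in increasing order,
\[
\|\Sigma^f-f\|\le\varepsilon/2\quad\text{and}\quad d(\bx^f)\ge\sqrt n-2\qquad\text{for all }f\in\cA.
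\]
The speeds are now $\bc=\bar c\,\tilde\bc$, where $\tilde c_j=1+h^2j/N$ does not depend on $n$. We apply Proposition~\ref{prop:multi}(a) to $\tilde\bc$, and use \eqref{multiscale}. For $n$ large, $u_{\bc,\bx^f}$ is defined at $t=0$ and
\[
\|u_{\bc,\bx^f}(0)-U_{\bc,\bx^f}(0)\|_m\le C_{h,N}\sqrt n\,e^{-\sqrt n/2}\le\varepsilon/2.
\]
Since $S^n$ is an isometry of $H^m(\R)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $I$ is not a point and that $\Gamma$ is not empty. Let $\cJ\colon C^k(I)\to\R^q$ be the map that lists the derivatives of order at most $k$ at the points of $\Gamma$. It is onto, and $\cV$ is dense in $C^k(I)$. So there is a linear map $E\colon\R^q\to\cV$ with $\cJ E=\mathrm{Id}$. Approximating $f$ and correcting the approximation with $E$, we find $f_0\in\cV$ such that $\cJ f_0=\cJ f$ and $\|f_0-f\|_{C^k(I)}<\varepsilon/3$. Choose a closed ball $\mathcal B\subset\R^q$, centered at the origin, on which $\|E\lambda\|_{C^k(I)}<\varepsilon/3$.

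Let $0<\varepsilon'<\varepsilon/3$ and $m=k+3$. We apply Proposition~\ref{prop:focus} to $\cA=f_0+E\mathcal B$. Then we apply Proposition~\ref{prop:sweep}, with the same $n$, to the compact set $\Omega=\{\bx^g:g\in\cA\}$. This gives multi-solitons $u^\lambda$, $\lambda\in\mathcal B$, all defined at $t=0$, such that
\[
\|u^\lambda(0)-f_0-E\lambda\|_{C^k(I)}\le\varepsilon'.
\]
Their speeds are positive and independent of $\lambda$, and their positions are continuous in $\lambda$. By Proposition~\ref{prop:multi}(b), the map
\[
\lambda\longmapsto\lambda-\bigl(\cJ u^\lambda(0)-\cJ f\bigr)=-\cJ\bigl(u^\lambda(0)-f_0-E\lambda\bigr)
\]
is continuous. It sends $\mathcal B$ into itself if $\varepsilon'$ is small enough. By Brouwer's theorem it has a fixed point $\lambda$. The datum $u_0=u^\lambda(0)$ satisfies $\cJ u_0=\cJ f$ and $\|u_0-f\|_{C^k(I)}<\varepsilon$. The remaining assertions are contained in Proposition~\ref{prop:multi}(b).
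\end{proof}

\section{Concluding remarks}\label{sec:rem}

The proof accounts for the threshold $\gamma=1$. The crest of the wave $c\phi(x-ct)$ travels at speed $c$, whereas the characteristic through the crest travels at speed $\gamma c$. For $\gamma<1$ the wave passes through everything that it meets. At $\gamma=1$ the two speeds agree, the wave becomes a peakon, and the coefficient $b=1-\gamma\phi$ in \eqref{eig} vanishes. The proof also uses the whole line, since the fast waves must escape after their passage. The periodic criteria of \cite{BC2} show that this is not an artifact.

Theorem~\ref{th:main} does not assert that $u_0$ can be taken \emph{equal} to $f$ on an interval. The definition of a local-in-space criterion in \cite{Bra} allows any condition on the germ of $u_0$ at a point. We have excluded all the conditions that are stable under small perturbations, and all those that involve finitely many derivatives. We do not know whether, for $\gamma<1$ and $\gamma\ne0$, some exceptional germs force blowup. Nor do we know whether every global strong solution resolves into a finite or infinite train of solitary waves.

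\end{document}
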